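\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}

\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\set}[2]{\{#1 : #2\}}
\newcommand{\seq}[2]{\langle #1 : #2\rangle}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\pcf}{\mathrm{pcf}}
\newcommand{\pp}{\mathrm{pp}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\cov}{\mathfrak{cov}}
\newcommand{\parn}{\mathfrak{par}}
\newcommand{\cont}{\mathfrak c}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\cof}[1]{\mathrm{cf}\big([#1]^{\aleph_0},\sub\big)}
\newcommand{\swh}{\mathsf{SWH}}
\newcommand{\swhm}{\mathsf{SWH}^-}
\newcommand{\apm}{\mathsf{AP}^-}
\newcommand{\sch}{\mathsf{SCH}}

\begin{document}

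\title[Polish partitions without SCH]{Partitioning into Polish spaces without the Singular Cardinals Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a completely metrizable space $X$, let $\cov(X)$ and $\parn(X)$ be the least sizes of a covering and of a partition of $X$ by Polish spaces. Brian proved that $\cov(X)=\parn(X)$ from a weak square principle together with a strong form of the Singular Cardinals Hypothesis.

We show that almost all of the cardinal arithmetic can be dropped. Given approachability at cofinality $\w_1$, it is enough that no singular $\nu$ of cofinality $\w_1$ has stationarily many $\mu<\nu$ with $\pp(\mu)>\nu$. This is a consequence of Shelah's Weak Hypothesis. It follows that $\cov(X)<\parn(X)$ requires either an inner model with a Woodin cardinal, or a cardinal $\kappa$ with $\cof{\kappa}>\kappa^{+\w_1}$. The same hypotheses imply that every Hausdorff space can be partitioned into continuum many Bernstein sets.
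\end{abstract}

\maketitle

\section{Introduction}

A non-separable completely metrizable space can be assembled from Polish pieces in two ways, according to whether the pieces may overlap. Following Brian \cite{Brian}, put
\begin{align*}
\cov(X)&=\min\set{|\mathcal C|}{\mathcal C\text{ is a family of Polish subspaces with union }X},\\
\parn(X)&=\min\set{|\mathcal P|}{\mathcal P\text{ is a disjoint such family}}.
\end{align*}
Clearly $\cov(X)\le\parn(X)$, and both equal $|X|$ when $|X|>\cont$.

Brian showed that the two numbers agree when the weight $\wt(X)$ is below $\aleph_\w$, and that they can be separated by adding Cohen reals to a model of $\mathsf{GCH}$ and Chang's Conjecture for $\aleph_\w$. By work of Hayut \cite{Hayut}, less than a supercompact cardinal is needed for such a model. In the other direction, Brian proved $\cov(X)=\parn(X)$ for all $X$ from two assumptions. One is a weak square principle. The other, called $\sch^+$, says that $\cof{\kappa}$ always takes its least possible value, $\kappa$ or $\kappa^+$. He concluded that the strict inequality implies the existence of $0^\dagger$.

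The second assumption is much easier to violate than the first, and it is the reason this lower bound is small. So it is natural to ask: can an ordinary failure of the Singular Cardinals Hypothesis separate $\cov$ from $\parn$? We show that it cannot. We work with the following two principles.
\begin{itemize}
\item[$\swhm_\nu$:] (for singular $\nu$ of cofinality $\w_1$) The set of singular $\mu<\nu$ with $\cf(\mu)=\w$ and $\pp(\mu)>\nu$ is nonstationary in $\nu$.

\vspace{1mm}

\item[$\apm_\nu$:] (for regular $\nu\ge\w_2$) There are countable sets $\seq{a_\alpha}{\alpha<\nu}$ and a club $E\sub\nu$ such that each $\delta\in E$ of cofinality $\w_1$ has a cofinal subset, every countable subset of which lies in some $a_\alpha$ with $\alpha<\delta$.
\end{itemize}
A principle \emph{holds up to $\lambda$} if it holds for every applicable $\nu\le\lambda$.

Shelah's Weak Hypothesis $\swh$ implies that the set in $\swhm_\nu$ is countable. Unlike $\sch^+$, it puts no bound on any individual $\pp(\mu)$. Its negation was shown consistent by Gitik; see \cite{Gitik}. The principle $\apm_\nu$ is a weak form of approachability. It is a theorem of $\mathsf{ZFC}$ at successors of regular cardinals, and it follows from weak square at successors of singular ones. Brian's assumptions imply both principles everywhere (Lemma~\ref{lem:ap}).

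Our main results are:
\begin{itemize}
\item[$\circ$] If $\swhm$ and $\apm$ hold up to $\cont$, then $\cov(X)=\parn(X)$ for every completely metrizable $X$ (Theorem~\ref{thm:main}). The common value is given by a formula that computes $\cov(X)$ in $\mathsf{ZFC}$ (Theorem~\ref{thm:formula}).

\vspace{1mm}

\item[$\circ$] If $\cov(X)<\parn(X)$ for some $X$, then there is an inner model with a Woodin cardinal, or $\cof{\kappa}>\kappa^{+\w_1}$ for some $\kappa$. When $\cont\le\aleph_{\w_1}$, the first alternative holds (Corollary~\ref{cor:strength}).

\vspace{1mm}

\item[$\circ$] If $\swhm$ and $\apm$ hold everywhere, then every Hausdorff space is a disjoint union of $\cont$ sets, each meeting every copy of the Cantor set (Theorem~\ref{thm:bernstein}).
\end{itemize}
These rest on a covering lemma, proved in Section~\ref{sec:covering}. When $\sch^+$ fails, $\nu$ countable sets may be far too few to cover the countable subsets of $\nu$. Under $\swhm$, there are nevertheless $\nu$ countable sets such that every $\aleph_1$-sized subset of $\nu$ splits into countably many parts, each having all its countable subsets covered. We also identify a pcf statement exactly equivalent to this (Corollary~\ref{cor:equiv}).

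The usual way to carry inductions like ours past $\aleph_\w$ is through the Jensen matrices of Fuchino and Soukup \cite{FS} or the high Davies trees of Soukup and Soukup \cite{SS}, both built from assumptions on cardinal arithmetic. The same is true of Weiss's theorem on Bernstein sets \cite{Weiss}; see also \cite{HJS}. The closest earlier work to our third result is by Shelah \cite{Sh668}. He forced Hausdorff spaces without Bernstein sets from a supercompact cardinal and also from a pcf assumption, and showed that, without $\mathsf{CH}$, close relatives of that assumption are necessary for such results. Our covering lemma uses characteristic functions of elementary submodels as in Shelah's work on covering numbers \cite{Sh:g}, and its conclusion is in the spirit of Magidor's covering theorem \cite{Magidor}. The recursion in Section~\ref{sec:thin} is a version of the Davies tree method described in \cite{SS}.

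We do not obtain the exact consistency strength of $\cov(X)<\parn(X)$. Two remaining obstacles are stated as questions at the end.

\section{The value of $\cov$}\label{sec:cov}

Cardinals carry the discrete topology. We quote three results from \cite[Theorems 2.2, 2.4 and 4.1]{Brian}.

\begin{lemma}\label{lem:brian}
Let $Y$ be completely metrizable of uncountable weight $\kappa$.
\begin{enumerate}
\item $\kappa\le\cov(Y)\le\cof{\kappa}=\cov(\kappa^\w)$.
\item If $\cf(\kappa)>\w$, then $Y$ is a union of $\kappa$ completely metrizable subspaces of weight $<\kappa$.
\item If $\cf(\kappa)=\w$, the conclusion of $(2)$ holds unless $\kappa^\w$ embeds in $Y$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:formula}
If $X$ is completely metrizable and not separable, then
\[
\cov(X)=\wt(X)+\sup\set{\cof{\mu}}{\cf(\mu)=\w<\mu\text{ and }\mu^\w\text{ embeds in }X}.
\]
\end{theorem}
\begin{proof}
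Let $\lambda$ be the right-hand side. A copy of $\mu^\w$ in $X$ is a $G_\delta$, so it meets each Polish subspace of $X$ in a Polish space. Thus $\cov(X)\ge\lambda$ by Lemma~\ref{lem:brian}(1).

Conversely, we show by induction on $\kappa=\wt(Y)$ that $\cov(Y)\le\lambda$ for every completely metrizable $Y\sub X$. This is trivial for countable $\kappa$. If $\cf(\kappa)=\w<\kappa$ and $\kappa^\w$ embeds in $Y$, then $\cov(Y)\le\cof{\kappa}\le\lambda$. In all other cases $Y$ is a union of at most $\kappa\le\lambda$ spaces to which the inductive hypothesis applies.
\end{proof}

\section{A covering lemma}\label{sec:covering}

For a set $a$ of regular cardinals, $\pcf(a)$ is the set of cofinalities of ultraproducts $\prod a/U$. For singular $\mu$ of cofinality $\w$, $\pp(\mu)$ is the supremum of these cofinalities over countable $a$ cofinal in $\mu$ and ultrafilters $U$ containing no bounded subset of $\mu$. Note that $\pp(\mu)\le\cof{\mu}$: as $D$ ranges over a cofinal family of countable subsets of $\mu$, the functions $\theta\mapsto\sup(D\cap\theta)$ are cofinal in $\prod(a\setminus\{\w\})$.

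Fix an infinite cardinal $\lambda$ and a structure $\HH=(H_\chi,\in,\lhd)$, where $\chi$ is regular and much larger than $\lambda$, and $\lhd$ is a well-order. ``Definable'' means definable in $\HH$, and $\Sk$ denotes the Skolem hull in $\HH$.

Call $N\prec\HH$ \emph{presentable} if it is the union of a continuous increasing chain $\seq{N_\varepsilon}{\varepsilon<\w_2}$ of elementary submodels of size $\aleph_2$, where $\w_2\sub N_0$ and $\seq{N_\zeta}{\zeta\le\varepsilon}\in N_{\varepsilon+1}$ for all $\varepsilon$. Every member of $H_\chi$ belongs to such a model.

The following are standard results of Shelah \cite{Sh:g}; see \cite[Sections 3--5]{AM}.

\begin{lemma}\label{lem:pcf}
Let $a$ be a nonempty set of at most $\aleph_1$ regular cardinals in the interval $(\w_2,\lambda]$.
\begin{enumerate}
\item $\pcf(a)$ has a largest element. There are sets $B_\theta\sub a$, for $\theta\in\pcf(a)$, such that $\max\pcf(B_\theta)=\theta$, and every $b\sub a$ is contained in a finite union of sets $B_\theta$ with $\theta\in\pcf(b)$.
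\item If $\nu$ is a cardinal and $G\sub\prod a$ has size at most $\nu$, there is $f\in\prod a$ such that $\pcf(\set{\theta\in a}{f(\theta)\le g(\theta)})\sub\nu+1$ for every $g\in G$.
\item If $a$ is countable, there is a set $F_a\sub\prod a$, definable from $a$ and of size at most $\max\pcf(a)$, such that $\seq{\sup(N\cap\theta)}{\theta\in a}\in F_a$ for every presentable $N$ with $a\in N$.
\end{enumerate}
\end{lemma}

In (3), $F_a$ consists of the finite pointwise maxima of members of the $\lhd$-least system of universal sequences for $a$ that are minimally obedient at cofinality $\w_2$.

Say that a set $a$ of regular cardinals is \emph{$\nu$-small} if $\pcf(b)\sub\nu+1$ for every countable $b\sub a$. We use $\swhm$ only through the following statement.
\begin{itemize}
\item[$(\ast)_\lambda$] For every infinite cardinal $\nu\le\lambda$, every set of at most $\aleph_1$ regular cardinals in $(\w_2,\nu]$ is a countable union of $\nu$-small sets.
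\end{itemize}

\begin{lemma}\label{lem:star}
If $\swhm$ holds up to $\lambda$, then $(\ast)_\lambda$ holds.
\end{lemma}
\begin{proof}
We use induction on $\nu$. Let $a$ be such a set. As $\{\nu\}$ is $\nu$-small when $\nu$ is regular, we may assume $\nu\notin a$. Unless $\nu$ is a limit cardinal of cofinality $\w_1$, the set $a$ is a countable union of sets each contained in $(\w_2,\nu']$ for some cardinal $\nu'<\nu$, and the inductive hypothesis applies.

In the remaining case, $\swhm_\nu$ gives a continuous increasing sequence of cardinals $\seq{\nu_i}{i<\w_1}$, cofinal in $\nu$, with $\nu_0=\w_2$ and $\pp(\nu_i)\le\nu$ for all limit $i$. For each $i$, write $a\cap(\nu_i,\nu_{i+1}]=\bigcup_{n<\w}a^i_n$ with each $a^i_n$ being $\nu_{i+1}$-small. Let $a_n=\bigcup_{i<\w_1}a^i_n$. Since $\nu_i$ is singular for limit $i$, we have $a=\bigcup_n a_n$.

To see that $a_n$ is $\nu$-small, let $U$ be an ultrafilter on a countable $b\sub a_n$, and let $i$ be least with $b\cap(\w_2,\nu_i]\in U$. If $i=j+1$, then $b\cap a^j_n\in U$, so $\cf(\prod b/U)\le\nu_i$. If $i$ is a limit, then $U$ concentrates on $b\cap\nu_i$ and contains no bounded subset of $\nu_i$, so $\cf(\prod b/U)\le\pp(\nu_i)\le\nu$.
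\end{proof}

A set $Z$ is \emph{locally covered} by a family $\D$ if every countable subset of $Z$ is contained in a countable member of $\D$. It is \emph{$\sigma$-covered} by $\D$ if it is a countable union of locally covered sets.

Let $M\prec\HH$. A function is \emph{$M$-good} if its range is $\sigma$-covered by $M$. Restrictions of $M$-good functions are $M$-good, and a function is $M$-good if its domain is a countable union of sets on which it is $M$-good.

\begin{lemma}\label{lem:good}
If $g_1,\dots,g_m$ are $M$-good functions on a set $I$, and $h$ is a function definable from parameters in $M$, then $i\mapsto h(g_1(i),\dots,g_m(i))$ is $M$-good.
\end{lemma}
\begin{proof}
Splitting $I$ into countably many parts, we may assume that each $g_k$ has locally covered range. Given a countable $J\sub I$, choose countable $K_k\in M$ with $g_k[J]\sub K_k$. Then $h[K_1\times\dots\times K_m]$ is a countable member of $M$ that contains the values taken on $J$.
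\end{proof}

Observe also that if $\delta\in M$, $\cf(\delta)=\w_1$ and $\w_1\sub M$, then $\delta$ has a cofinal subset locally covered by $M$, namely the range of a cofinal $\w_1$-sequence belonging to $M$.

The next theorem is the heart of the paper. Nothing is assumed in it about the size of $\cof{\delta}$.

\begin{theorem}\label{thm:covering}
Assume $(\ast)_\lambda$. Let $M\prec\HH$, and let $\delta\le\lambda$ be an ordinal with $\delta\sub M$. If $\cf(\delta)=\w_1$, assume that $\delta$ has a cofinal subset locally covered by $M$. Then every subset of $\delta$ of size at most $\aleph_1$ is $\sigma$-covered by $M$.
\end{theorem}
\begin{proof}
Fix $M$, write ``good'' for ``$M$-good'', and argue by induction on $\delta$. By the observation above, every smaller ordinal satisfies the hypotheses. Hence every function from a subset of $\w_1$ into a bounded subset of $\delta$ is good.

If $\cf(\delta)\ne\w_1$, each subset of $\delta$ of size at most $\aleph_1$ is a countable union of singletons and subsets of smaller ordinals, and we are done. So suppose $\cf(\delta)=\w_1$. If $\delta=\w_1$, then $\delta$ is locally covered by the countable ordinals. Assume then that $\delta>\w_1$, and let $\nu=|\delta|$. Since $\delta$ is not a regular cardinal, every regular cardinal $\le\nu$ is less than $\delta$.

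\begin{claim}
Let $I\sub\w_1$, let $\sigma$ be a good function on $I$ whose values are infinite regular cardinals below $\delta$, and let $\eta(i)<\sigma(i)$ for $i\in I$. Then there is a good function $\xi$ with $\eta(i)\le\xi(i)<\sigma(i)$ for all $i\in I$.
\end{claim}

\noindent\emph{Proof of claim.}
We may split $I$ into countably many parts and treat each separately. On a part where $\sigma$ is constant, $\eta$ is bounded below $\delta$, and we take $\xi=\eta$. So we may assume that $a=\sigma[I]$ is a nonempty subset of $(\w_2,\nu]$. By the goodness of $\sigma$ and by $(\ast)_\lambda$, we may also assume that $a$ is both locally covered by $M$ and $\nu$-small. Write $a$ as the union of a non-decreasing sequence $\seq{a_j}{j<\w_1}$ of nonempty countable sets.

Fix $j$. There is a countable set $c\in M$ with $a_j\sub c$. Since $a_j$ is bounded in $\delta$, we may cut $c$ down so that it consists of regular cardinals in $(\w_2,\beta)$ for some $\beta<\delta$. Choose in $M$ a sequence $\seq{B_\theta}{\theta\in\pcf(c)}$ as in Lemma~\ref{lem:pcf}(1). There are $\theta_1,\dots,\theta_m\in\pcf(a_j)$ with
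\[
a_j\sub b_j:=B_{\theta_1}\cup\dots\cup B_{\theta_m}.
\]
Each $\theta_k$ is regular and at most $\nu$, so $\theta_k<\delta$. Therefore $b_j\in M$ and $\max\pcf(b_j)<\delta$. It follows that the set $F_{b_j}$ of Lemma~\ref{lem:pcf}(3) belongs to $M$ and has cardinality less than $\delta$. Hence $F_{b_j}\sub M$.

Now take a single presentable model $N$ containing $\eta$ and $\seq{b_j}{j<\w_1}$, and put
\[
\xi(i)=\sup(N\cap\sigma(i)).
\]
Then $\eta(i)\le\xi(i)$ because $\eta(i)\in N$, and $\xi(i)<\sigma(i)$ because $|N|=\aleph_2$. For each $j$ we have $b_j\in N$, so
\[
\seq{\sup(N\cap\theta)}{\theta\in b_j}\in F_{b_j}\sub M.
\]
The ranges of these functions are countable members of $M$, and each countable subset of $\xi[I]$ lies in one of them. So $\xi$ is good, and the claim is proved.

\vspace{2mm}

For an ordinal $\beta$, let $e_\beta\colon|\beta|\to\beta$ be the $\lhd$-least bijection. For an infinite cardinal $\theta$, let $c_\theta\colon\cf(\theta)\to\theta$ be the $\lhd$-least increasing cofinal map.

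Let $\alpha_0\colon\w_1\to\delta$. We must show that $\alpha_0$ is good. We define sets $\w_1=I_0\supseteq I_1\supseteq\cdots$ and functions $\alpha_n,\beta_n\colon I_n\to\delta$ such that $\alpha_n<\beta_n$ pointwise and $\beta_n$ is good. To begin, choose the values of $\beta_0$ in the given cofinal subset of $\delta$.

Given $\alpha_n$ and $\beta_n$, define for $i\in I_n$
\[
\theta_n(i)=|\beta_n(i)|\qquad\text{and}\qquad\alpha'_n(i)=e_{\beta_n(i)}^{-1}(\alpha_n(i))<\theta_n(i).
\]
Let $I_{n+1}=\set{i\in I_n}{\theta_n(i)>\w}$, and let $\alpha_{n+1}$ be the restriction of $\alpha'_n$ to $I_{n+1}$. By Lemma~\ref{lem:good}, the functions $\theta_n$ and $\sigma(i)=\cf(\theta_n(i))$ are good on $I_{n+1}$. Choose $\eta(i)<\sigma(i)$ with $\alpha_{n+1}(i)<c_{\theta_n(i)}(\eta(i))$, take $\xi$ from the claim, and put
\[
\beta_{n+1}(i)=c_{\theta_n(i)}(\xi(i)).
\]
Then $\beta_{n+1}$ is good by Lemma~\ref{lem:good}, and
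\[
\alpha_{n+1}(i)<\beta_{n+1}(i)<\theta_n(i)\le\beta_n(i).
\]

There is no infinite descending sequence of ordinals, so $\w_1$ is the union of the sets $J_n=I_n\setminus I_{n+1}$. On $J_n$, the function $\alpha'_n$ takes values in $\w$ and is therefore good. For $i\in J_n$ we have
\[
\alpha_0(i)=e_{\beta_0(i)}\circ e_{\beta_1(i)}\circ\dots\circ e_{\beta_n(i)}\,(\alpha'_n(i)).
\]
By Lemma~\ref{lem:good}, $\alpha_0$ is good on each $J_n$. Hence $\alpha_0$ is good.
\end{proof}

The hypothesis $(\ast)_\lambda$ cannot be weakened here.

\begin{corollary}\label{cor:equiv}
The following are equivalent:
\begin{enumerate}
\item $(\ast)_\lambda$.
\item For every infinite cardinal $\nu\le\lambda$ there is a family $\D$ of at most $\nu$ countable sets such that every subset of $\nu$ of size at most $\aleph_1$ is $\sigma$-covered by $\D$.
\end{enumerate}
\end{corollary}
\begin{proof}
Assuming (1), apply Theorem~\ref{thm:covering} with $\delta=\nu$ and $M=\Sk(\nu+1)$, and let $\D$ consist of the countable members of $M$.

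Assume (2), and let $a\sub(\w_2,\nu]$ be a nonempty set of at most $\aleph_1$ regular cardinals. For $D\in\D$, define $g_D\in\prod a$ by $g_D(\theta)=\sup(D\cap\theta)$. Take $f$ as in Lemma~\ref{lem:pcf}(2) for these functions. Write $f[a]=\bigcup_nZ_n$ with each $Z_n$ locally covered by $\D$. If $b\sub f^{-1}[Z_n]$ is countable, then $f[b]\sub D$ for some $D\in\D$. So $f\le g_D$ on $b$, and $\pcf(b)\sub\nu+1$. Thus each $f^{-1}[Z_n]$ is $\nu$-small.
\end{proof}

\section{Weak hypotheses imply $\cov=\parn$}\label{sec:thin}

We first record when our two principles hold. Recall that $\square^*_\mu$ denotes Jensen's weak square principle.

\begin{lemma}\label{lem:ap}
Let $\nu\ge\w_2$ be regular. Then $\apm_\nu$ holds in each of these cases:
\begin{enumerate}
\item $\cof{\kappa}<\nu$ for every infinite cardinal $\kappa<\nu$;
\item $\nu$ is the successor of a regular cardinal;
\item $\nu=\mu^+$ with $\mu$ singular, and $\square^*_\mu$ holds.
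\end{enumerate}
Moreover, the hypotheses of \cite[Theorem 4.8]{Brian} imply that $\swhm$ and $\apm$ hold everywhere.
\end{lemma}
\begin{proof}
For (1), fix for each $\beta<\nu$ a cofinal family of fewer than $\nu$ countable subsets of $\beta$, and list all of these sets in type $\nu$. For club many $\delta$, the families for $\beta<\delta$ are listed before stage $\delta$. If also $\cf(\delta)=\w_1$, then $\delta$ itself is the required cofinal set. This case includes $\nu=\w_2$.

In the other instances of (2) and in (3), the set $\set{\delta<\nu}{\cf(\delta)=\w_1}$ belongs to the approachability ideal $I[\nu]$; see \cite{Sh351} and \cite[Section 3]{Eisworth}. This means that for some sequence $\seq{a_\alpha}{\alpha<\nu}$ and some club, each $\delta$ of cofinality $\w_1$ in the club has a cofinal subset of type $\w_1$ whose proper initial segments all occur in $\seq{a_\alpha}{\alpha<\delta}$. Replace the uncountable $a_\alpha$ by the empty set.

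Finally, $\sch^+$ gives $\pp(\mu)\le\mu^+$ for singular $\mu$ of cofinality $\w$, hence $\swhm$. It also gives case (1), except when $\nu=\mu^+$ for such a $\mu$. There Brian's hypotheses provide a Jensen matrix $\seq{M_{\alpha,n}}{\alpha<\nu,\ n<\w}$, as described in \cite[Section 4]{Brian}. The models $M_\alpha=\bigcup_nM_{\alpha,n}$ form a continuous chain of sets of size at most $\mu$ that covers $\nu$. List their countable members in type $\nu$. For club many $\delta$, we have $\delta\sub M_\delta$ and all countable members of $M_\delta$ are listed before $\delta$. If $\cf(\delta)=\w_1$, then for large $n$ the set $M_{\delta,n}\cap\delta$ is cofinal in $\delta$ and locally covered by $M_{\delta,n}$.
\end{proof}

Let $\kappa$ be an uncountable cardinal. A \emph{closure map} on $\kappa$ is a $\sub$-preserving map $C$ from $[\kappa]^{\le\aleph_0}$ to the closed subsets of some separable metrizable space. Given a sequence $\seq{K_\xi}{\xi<\ell}$ in $[\kappa]^{\le\aleph_0}$, call an index $\xi$ \emph{$C$-new} if $C(K_\xi)\not\sub C(K_\eta)$ for all $\eta<\xi$. The sequence is \emph{thin} if, for every closure map $C$, only countably many indices are $C$-new.

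\begin{theorem}\label{thm:thin}
Let $\kappa$ be uncountable, and suppose $\swhm$ and $\apm$ hold up to $\lambda=\cof{\kappa}$. Then there is a thin sequence that is cofinal in $[\kappa]^{\le\aleph_0}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:star}, $(\ast)_\lambda$ holds. For $p\in H_\chi$ and an ordinal $\delta$, write $M(p,\delta)=\Sk(\{\kappa,p\}\cup\delta)$. We prove the following by induction on the infinite cardinal $\nu\le\lambda$.
\begin{itemize}
\item[$(\mathrm{IH}_\nu)$] If $\nu$ is definable from $p$, then $M(p,\nu)\cap[\kappa]^{\le\aleph_0}$ has a thin enumeration, with repetitions allowed.
\end{itemize}
The theorem follows by taking $\nu=\lambda$ and letting $p$ be an enumeration of a cofinal family in type $\lambda$.

$(\mathrm{IH}_\w)$ is trivial, since the model is countable. Let $\nu>\w$ and $\rho=\cf(\nu)$. We choose a continuous increasing sequence $\seq{\delta_\alpha}{\alpha<\rho}$ of infinite ordinals, cofinal in $\nu$, as follows.
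\begin{itemize}
\item[$\circ$] If $\nu$ is singular, take the $\lhd$-least such sequence with $\delta_0\ge\rho$. Then every $\delta_\alpha$ belongs to $M(p,\delta_0)$.
\item[$\circ$] If $\nu$ is regular, enumerate the club of infinite $\delta<\nu$ that satisfy $M(p,\delta)\cap\nu=\delta$.
\end{itemize}
Put $\delta_\rho=\nu$, and for $\alpha<\rho$ put
\[
M_\alpha=M(p,\delta_\alpha+1)=M\big((p,\delta_\alpha),|\delta_\alpha|\big).
\]
These models increase, and $\bigcup_{\alpha<\gamma}M_\alpha=M(p,\delta_\gamma)$ for limit $\gamma\le\rho$. By the inductive hypothesis, each $M_\alpha\cap[\kappa]^{\le\aleph_0}$ has a thin enumeration, which we call block $\alpha$. We show that the concatenation of the blocks is thin.

Let $C$ be a closure map. An index that is $C$-new in the concatenation is $C$-new within its block, so each block has only countably many such indices. Suppose toward a contradiction that uncountably many blocks have one. Let $\seq{\alpha_i}{i<\w_1}$ list the first $\w_1$ of these blocks, and let
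\[
\gamma=\sup_{i<\w_1}\alpha_i,\qquad\delta=\delta_\gamma,\qquad M=M(p,\delta).
\]
For each $i$ choose a countable $K_i\sub\kappa$ in $M_{\alpha_i}$ such that
\begin{equation}\label{eq:new}
C(K_i)\not\sub C(K)\quad\text{for all countable }K\sub\kappa\text{ in }\textstyle\bigcup_{\alpha<\alpha_i}M_\alpha.
\end{equation}

We check that Theorem~\ref{thm:covering} applies to $M$ and $\delta$. Certainly $\delta\sub M$ and $\cf(\delta)=\w_1$. If $\nu$ is singular or $\gamma=\rho$, then $\delta\in M$, so $\delta$ has a cofinal subset locally covered by $M$. Otherwise $\nu$ is regular, $\nu\ge\w_2$, and $M\cap\nu=\delta<\nu$. Take witnesses $\seq{a_\alpha}{\alpha<\nu}$ and $E$ for $\apm_\nu$ in $M$. Then $\delta\in E$, and $a_\alpha\in M$ for all $\alpha<\delta$. So again $\delta$ has a cofinal subset locally covered by $M$.

Each $K_i$ is definable from $\kappa$, $p$ and finitely many ordinals below $\delta$. On an uncountable set $I\sub\w_1$, one formula serves for all $i$. By Theorem~\ref{thm:covering} and Lemma~\ref{lem:good}, the function $i\mapsto K_i$ is $M$-good on $I$. Shrinking $I$ to an uncountable subset, we may assume that $\set{K_i}{i\in I}$ is locally covered by $M$.

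The sets $C(K_i)$ lie in a separable metrizable space. So there is a countable $J\sub I$ such that $\bigcup_{i\in J}C(K_i)$ is dense in $\bigcup_{i\in I}C(K_i)$. Choose a countable $\mathcal K\in M$ with $K_i\in\mathcal K$ for all $i\in J$, and let
\[
K=\bigcup\big(\mathcal K\cap[\kappa]^{\le\aleph_0}\big)\in M.
\]
Then $C(K)$ is closed and contains $C(K_i)$ for every $i\in J$. Hence it contains $C(K_i)$ for every $i\in I$. But $K\in M_\alpha$ for some $\alpha<\gamma$, and any $i\in I$ with $\alpha_i>\alpha$ contradicts \eqref{eq:new}.
\end{proof}

For a subset $K$ of a topological space, let $S(K)$ be the least sequentially closed set containing $K$. In a metrizable space this is the closure of $K$. In a Hausdorff space, $|S(K)|\le\cont$ for countable $K$, since $S(K)$ is obtained by adding limits of sequences $\w_1$ times.

\begin{theorem}\label{thm:partition}
Let $X$ be a Hausdorff space. Let $D\sub X$ be a set of uncountable cardinality $\kappa$ such that $X=\bigcup\set{S(K)}{K\in[D]^{\le\aleph_0}}$. Suppose $\swhm$ and $\apm$ hold up to $\cof{\kappa}$. Then $X$ has a partition $\mathcal P$ such that
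\begin{enumerate}
\item every member of $\mathcal P$ is contained in $S(K)$ for some countable $K$;
\item every separable metrizable $Y\sub X$ meets only countably many members of $\mathcal P$, and it meets each of them in a $G_\delta$ subset of $Y$.
\end{enumerate}
\end{theorem}
\begin{proof}
Identify $D$ with $\kappa$, and let $\seq{K_\xi}{\xi<\ell}$ be given by Theorem~\ref{thm:thin}. Let $\mathcal P$ consist of the nonempty sets of the form
\[
Z_\xi=S(K_\xi)\setminus\textstyle\bigcup_{\eta<\xi}S(K_\eta).
\]
As the sequence is cofinal, $\mathcal P$ is a partition of $X$, and (1) is clear.

Given $Y$, the map $C(K)=S(K)\cap Y$ is a closure map, because sequentially closed subsets of $Y$ are closed in $Y$. Let $A$ be the countable set of $C$-new indices. If $Z_\xi$ meets $Y$, then $\xi\in A$. Also, for each $\eta$, the least $\eta'\le\eta$ with $C(K_\eta)\sub C(K_{\eta'})$ belongs to $A$. Therefore
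\[
Z_\xi\cap Y=C(K_\xi)\setminus\textstyle\bigcup_{\eta\in A\cap\xi}C(K_\eta),
\]
which is a $G_\delta$ in $Y$.
\end{proof}

As in \cite{Brian}, a partition of a completely metrizable space into Polish spaces is \emph{skinny} if each Polish subspace meets only countably many of its members.

\begin{theorem}\label{thm:main}
Let $X$ be completely metrizable of uncountable weight $\kappa$, and suppose $\swhm$ and $\apm$ hold up to $\cof{\kappa}$. Then $X$ has a skinny partition into Polish spaces, and $\cov(X)=\parn(X)$.

In particular, if $\swhm$ and $\apm$ hold up to $\cont$, then $\cov(X)=\parn(X)$ for every completely metrizable space $X$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:partition} to a dense set $D$ of size $\kappa$. Each $Z\in\mathcal P$ lies in the closure $Y$ of a countable set. This $Y$ is Polish, and $Z$ is a $G_\delta$ in $Y$, so $Z$ is Polish. The partition is skinny by (2). Each member of a covering of $X$ by Polish spaces meets only countably many members of $\mathcal P$, so
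\[
\parn(X)\le|\mathcal P|\le\aleph_0\cdot\cov(X)=\cov(X).
\]

For the last assertion, the cases where $X$ is separable or $|X|>\cont$ are trivial. Otherwise $\aleph_1\le\wt(X)\le\cont$, and so $\cof{\wt(X)}\le\cont$.
\end{proof}

\section{Consistency strength and Bernstein sets}\label{sec:consequences}

\begin{theorem}\label{thm:trichotomy}
Suppose $X$ is completely metrizable and $\cov(X)<\parn(X)$. Let $\lambda=\cof{\wt(X)}$. Then $\lambda\le\cont$, and at least one of the following holds.
\begin{enumerate}
\item $\square^*_\mu$ fails for some singular $\mu<\lambda$.
\item For some singular $\nu\le\lambda$ of cofinality $\w_1$, there are stationarily many $\mu<\nu$ with $\cf(\mu)=\w$ and $\pp(\mu)>\nu$.
\item For some weakly inaccessible $\nu\le\lambda$, the principle $\apm_\nu$ fails, and $\cof{\kappa}\ge\nu$ for some $\kappa<\nu$.
\end{enumerate}
\end{theorem}
\begin{proof}
The space $X$ is not separable and has size at most $\cont$, so $\lambda\le\cont$. By Theorem~\ref{thm:main}, either (2) holds, or $\apm_\nu$ fails for some regular $\nu\le\lambda$. In the latter case Lemma~\ref{lem:ap} gives (1) or (3).
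\end{proof}

\begin{corollary}\label{cor:strength}
Suppose there is no inner model with a Woodin cardinal, and $\cov(X)<\parn(X)$ for some completely metrizable $X$. Then:
\begin{enumerate}
\item $\cof{\kappa}>\kappa^{+\w_1}$ for some $\kappa<\cont$. In particular, $\cont>\aleph_{\w_1}$.
\item If there is no weakly inaccessible cardinal $\le\cont$, then $\swh$ fails.
\item If $\wt(X)=\aleph_\w$, then $\cof{\w_\w}\ge\aleph_{\w_1}$.
\end{enumerate}
\end{corollary}
\begin{proof}
If there is no inner model with a Woodin cardinal, the core model $K$ exists and computes successors of singular cardinals correctly \cite{JS}. It satisfies $\square_\mu$ for all $\mu$ \cite{SZ}. Hence $\square_\mu$ holds for every singular $\mu$, and alternative (1) of Theorem~\ref{thm:trichotomy} is excluded.

Under alternative (2), take $\mu<\nu$ with $\pp(\mu)>\nu$. Then $\cof{\mu}>\nu\ge\mu^{+\w_1}$. Under alternative (3), $\cof{\kappa}\ge\nu>\kappa^{+\w_1}$. This proves (1), since $\cof{\kappa}\le\cont$ for $\kappa<\cont$. Statement (2) is immediate, and (3) holds because both alternatives require $\lambda\ge\aleph_{\w_1}$.
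\end{proof}

Thus a failure of $\sch$ with finite or countable gaps cannot by itself separate $\cov$ from $\parn$. More precisely, suppose $\square_\mu$ holds for all singular $\mu$, and $\kappa^{\aleph_0}<\kappa^{+\w_1}$ for all infinite $\kappa$. Any ccc forcing preserves the square sequences and does not increase the cardinals $\cof{\kappa}$. So $\cov=\parn$ in every ccc extension, however large the continuum becomes.

Our last application concerns arbitrary Hausdorff spaces.

\begin{theorem}\label{thm:bernstein}
Let $X$ be a Hausdorff space of uncountable cardinality $\kappa$, and suppose $\swhm$ and $\apm$ hold up to $\cof{\kappa}$. Then there is a function $f\colon X\to\cont$ that takes every value on every copy of the Cantor set in $X$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:partition} with $D=X$. Each $Z\in\mathcal P$ has size at most $\cont$. A Cantor set in $Z$ is the closure of a countable set, so $Z$ contains at most $\cont$ Cantor sets.

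We define $f$ on $Z$ by Bernstein's recursion. List in type at most $\cont$ all pairs $(Q,r)$ with $Q\sub Z$ a Cantor set and $r<\cont$. For each pair in turn, give the value $r$ to a point of $Q$ not yet used. Give the remaining points of $Z$ the value $0$.

Now let $Y\sub X$ be any Cantor set. It meets only countably many members of $\mathcal P$, so $Y\cap Z$ is uncountable for some $Z\in\mathcal P$. Being a $G_\delta$ in $Y$, this set contains a Cantor set, and $f$ takes every value there.
\end{proof}

No assumption on $\cont$ is needed in this theorem. Although Cantor sets have size $\cont$, both hypotheses concern only ordinals of cofinality $\w_1$.

We close with two questions. By Shelah's localization theorem \cite{Sh:g}, if $\pcf(a)$ is uncountable for some countable $a$, then its first $\w_1$ elements above $\w_2$ violate $(\ast)_\lambda$ for large $\lambda$. So $\swhm$ implies Shelah's pcf conjecture for countable sets.

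\begin{question}
In Theorem~\ref{thm:main}, can $\swhm$ be weakened to the statement that $\pcf(a)$ is countable for every countable set $a$ of uncountable regular cardinals?
\end{question}

\begin{question}
Can alternative $(3)$ be removed from Theorem~\ref{thm:trichotomy}?
\end{question}

\end{document}
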